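\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calI}{\mathcal{I}}
\DeclareMathOperator{\divv}{div}

\title{Suppression of Chemotactic Singularity by Arbitrarily Weak Buoyancy in Shear-Thinning Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic--elliptic Keller--Segel equation coupled through gravity to the slow viscous flow of a shear-thinning fluid. Suppose that the stress grows like the $(q-1)$-th power of the strain rate, with $q\le 4/3$ in a planar domain or $q\le 8/7$ in a three-dimensional channel. We show that every bounded nonnegative initial density generates a unique global bounded solution, however large its mass and however weak the buoyancy. The same holds for porous media flow with $q\le 8/5$ in three dimensions, and for the linear Darcy law in every smooth bounded planar domain. At positive times, the bound depends on the initial density only through its mass. The proof rests on a Lyapunov functional in which the growth of the density is paid for by gravitational potential energy.
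\end{abstract}

\section{Introduction}

We consider the Keller--Segel equation with advection in a domain $\Omega$ of dimension $d\in\{2,3\}$:
\begin{equation}\label{eq:ks}
\begin{cases}
\p_t\rho+u\cdot\nabla\rho-\Delta\rho+\divv(\rho\nabla c)=0,\qquad -\Delta c=\rho-\rho_m & \text{in }\Omega,\\
\p_n\rho=\p_nc=0 & \text{on }\p\Omega,\\
\rho(0,\cdot)=\rho_0\ge0.
\end{cases}
\end{equation}
Here $\rho$ is the density of a population of cells, $\rho_m$ is its mean, and $c$ is the attractant that the cells produce. The fluid is driven by the weight of the cells and by nothing else. Our main model for it is the Stokes system with no-slip walls and a viscosity that depends on the shear rate:
\begin{equation}\label{eq:visc}
-\divv S(Du)+\nabla P=-g\rho e_d,\qquad \divv u=0,\qquad u|_{\p\Omega}=0,
\end{equation}
where
\[
Du=\tfrac12(\nabla u+\nabla u^T),\qquad S(D)=(\kappa^2+|D|^2)^{\frac{q-2}{2}}D,\qquad \kappa\ge0,\quad 1<q\le2 .
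\]
The vector $e_d$ points upward and $g>0$ measures the strength of buoyancy. The case $g<0$ is obtained by reflection. For $q=2$ the fluid is Newtonian. For $q<2$ it is shear-thinning, and $S$ is the power law if $\kappa=0$ and the Carreau law if $\kappa>0$. These are standard descriptions of polymer solutions \cite{BAH}, and mucus is a familiar bacterial habitat that thins strongly under shear \cite{LWWH}. We also treat the corresponding flow through a porous medium,
\begin{equation}\label{eq:por}
|u|^{q-2}u+\nabla P=-g\rho e_d,\qquad \divv u=0,\qquad u\cdot n|_{\p\Omega}=0,
\end{equation}
which is Darcy's law when $q=2$.

Without the fluid, solutions of \eqref{eq:ks} can blow up in finite time. This requires a large mass when $d=2$, but can happen for any mass when $d=3$ \cite{JL,Nagai}. Kiselev and Xu \cite{KX} discovered that a prescribed mixing flow prevents the blowup if its amplitude is large in terms of the datum. Results of this kind for shear flows and cellular flows are given in \cite{BH,IXZ}.

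Less is known when the flow is generated by the cells. For the Navier--Stokes coupling, planar solutions of subcritical mass are global \cite{WWZ,DWZ}, and a strong background Couette flow suppresses blowup at larger masses \cite{ZZZ,He}. In three dimensions the Couette mechanism needs a restriction on the mass \cite{CWWW}, and Li and Zhou \cite{LZ} have constructed singular solutions of the buoyancy-coupled Newtonian system in $\R^3$.

Four works on suppression by buoyancy alone are closest to ours. Hu, Kiselev and Yao \cite{HKY} proved that Darcy's law in the channel $\T\times(0,\pi)$ prevents blowup for \emph{all} data and \emph{every} $g\ne0$. Kiselev and Sarsam \cite{KS} extended this to planar domains whose horizontal cross-sections are connected. For viscous fluids the conclusions are weaker. Hu \cite{Hu} treated Stokes flow and very viscous Navier--Stokes flow in the same channel. Hu and Kiselev \cite{HK} treated Stokes flow in two and three dimensions, with walls that absorb the cells. In both papers $g$ has to be large in terms of the initial datum.

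This leaves two basic questions. Can buoyancy in a viscous fluid suppress blowup unconditionally, as it does for Darcy's law? And can an active flow do so in three dimensions, where the Keller--Segel equation is supercritical? We show that both answers are yes for shear-thinning fluids.

\subsection{Main Theorems}

By \emph{the channel} we mean $\T^{d-1}\times(0,\pi)$, where $\T=\R/2\pi\mathbb Z$. Regular solutions are defined in Section~\ref{sec:lwp}. In particular, they are bounded on compact time intervals and Lipschitz in $x$ at positive times.

\begin{thm}[Viscous flow]\label{thm:visc}
Let $g>0$ and $\kappa\ge0$ be arbitrary, and assume one of the following:
\begin{enumerate}
\item[(a)] $d=2$, $\Omega$ is a smooth bounded domain or the channel, and $1<q\le 4/3$;
\item[(b)] $d=3$, $\Omega$ is the channel, and $1<q\le 8/7$.
\end{enumerate}
Then for every nonnegative $\rho_0\in L^\infty(\Omega)$ of mass $M=\int_\Omega\rho_0>0$, the system \eqref{eq:ks}, \eqref{eq:visc} has a unique global regular solution. It is bounded uniformly in time, and
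\begin{equation}\label{est:main}
\|\rho(t)\|_{L^\infty}\le C\min(t,1)^{-\gamma}\qquad\text{for all }t>0,
\end{equation}
where $C$ and $\gamma$ depend only on $\Omega$, $q$, $g$ and $M$.
\end{thm}

\begin{thm}[Porous media flow]\label{thm:por}
Let $g>0$ be arbitrary, and assume one of the following:
\begin{enumerate}
\item[(a)] $d=2$, $\Omega$ is a smooth bounded domain or the channel, and $q=2$;
\item[(b)] $d=3$, $\Omega$ is the channel, and $1<q\le 8/5$.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:visc} hold for the system \eqref{eq:ks}, \eqref{eq:por}.
\end{thm}

\begin{rmk}
We compare these results with the works above.
\begin{enumerate}
\item We know of no earlier theorem in which a buoyancy-driven flow removes the blowup for all data at a fixed coupling strength, either for a viscous fluid or in three dimensions.
\item After rescaling $g$, the Carreau law describes a fluid that is nearly Newtonian up to the shear rate $\kappa$. Its formal limit as $\kappa\to\infty$ is the ``static problem'' of \cite{Hu}, here with no-slip walls. Since $\kappa$ is arbitrary, thinning that sets in at arbitrarily high shear rates already removes the need for a large $g$.
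\item Theorem~\ref{thm:por}(a) contains the global regularity theorems of \cite{HKY,KS} and needs no geometric hypothesis. The domain may have holes and any number of local extrema of the height.
\item The bound \eqref{est:main} is uniform over all data of a given mass, including those arbitrarily close to a Dirac mass.
\end{enumerate}
\end{rmk}

\subsection{Main Strategy of Proof}

As in \cite{HKY}, the basic resource is the potential energy $\int_\Omega\rho x_d$. It is bounded in terms of the mass, and the flow lowers it at the rate
\begin{equation}\label{def:R}
\calR[\rho]:=-\int_\Omega\rho u_d\,dx\ \ge 0 .
\end{equation}
The works \cite{HKY,Hu,KS} convert control of $\calR$ into an improved Nash inequality for nearly stratified densities. We proceed differently, and use $\calR$ to bound the mass of individual small balls. The proof has three steps.

\medskip\noindent\textbf{Step 1. The Cost of Concentration.} Chemotaxis competes with diffusion at scale $r$ only if some ball of radius $r$ carries a mass of order $r^{d-2}$. We test the fluid equation with a divergence-free field that points upward on such a ball and returns over a much wider region. Since the total mass is finite, the return flow meets little mass. For the exponents in our theorems this gives $\calR\gtrsim r^{-2}$. A collapse needs a time of order $r^2$ to halve the radius, so each halving costs a fixed amount of potential energy. The precise statement is an interpolation inequality.

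\begin{prop}\label{prop:interp}
Assume the hypotheses of Theorem~\ref{thm:visc} or Theorem~\ref{thm:por}. There is $K=K(\Omega,q,g,M)$ such that every nonnegative $\rho\in H^1\cap L^\infty$ of mass $M$ satisfies
\begin{equation}\label{est:interp}
\int_\Omega\rho^3\,dx\le\frac12\|\nabla\rho\|_{L^2}^2+K\big(1+\calR[\rho]\big)\|\rho\|_{L^2}^2 .
\end{equation}
\end{prop}

\noindent\textbf{Step 2. A Lyapunov Functional.} By \eqref{est:interp}, the logarithm of $\|\rho\|_{L^2}^2$ grows no faster than a multiple of $1+\calR$. Adding a multiple of the potential energy cancels $\calR$. Diffusion can raise the potential energy again, and we add an entropy to absorb this effect. The resulting functional is
\begin{equation}\label{def:L}
\calL=\log\int_\Omega\rho^2\,dx+\frac1M\int_\Omega(1+\rho)\log(1+\rho)\,dx+4K\int_\Omega\rho x_d\,dx .
\end{equation}

\begin{prop}\label{prop:lyap}
Under the same hypotheses, every regular solution of mass $M$ satisfies
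\begin{equation}\label{est:lyap}
\frac{d\calL}{dt}\le-\frac1M\|\rho\|_{L^2}^2+C\qquad\text{for a.e. }t.
\end{equation}
Consequently, throughout its lifespan,
\begin{equation}\label{est:L2}
\|\rho(t)\|_{L^2}^2\le C\min(t,1)^{-A},\qquad A=2+|\Omega|/M .
\end{equation}
The constants depend only on $\Omega$, $q$, $g$ and $M$.
\end{prop}

\noindent\textbf{Step 3. Closing the Proof.} It remains to pass from $L^2$ to $L^\infty$, which can be done independently of the flow.

\begin{proof}[Proof of Theorems~\ref{thm:visc} and~\ref{thm:por}]
Theorem~\ref{thm:lwp} gives a unique maximal regular solution. Let $t>0$ lie in its lifespan and put $\tau=\frac12\min(t,1)$. By \eqref{est:L2}, we have $\|\rho\|_{L^2}^2\le C\tau^{-A}$ on $[t-\tau,t]$. Lemma~\ref{lem:moser} then gives \eqref{est:main} with $\gamma=3A+9/2$. The solution is also bounded near $t=0$. Hence it is bounded on its whole lifespan, and it is global by the criterion in Theorem~\ref{thm:lwp}.
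\end{proof}

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and collects the properties of the two fluid equations. Section~\ref{sec:lwp} contains the local theory. Proposition~\ref{prop:interp} is proved in Section~\ref{sec:stat}, and Proposition~\ref{prop:lyap} in Section~\ref{sec:full}. Section~\ref{sec:disc} describes what remains open. The regularity estimates for the velocity are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}

From now on we assume the hypotheses of one of the two main theorems. We write $x=(x',x_d)$, and translate $\Omega$ so that $x_d>0$ in $\Omega$. Integrals and norms are taken over $\Omega$ unless stated otherwise. For a function $f$, we denote its mean by $f_m$, and by $c[f]$ the mean-zero solution of $-\Delta c=f-f_m$, $\p_nc=0$. The letter $C$ denotes a constant that may change from line to line.

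We set
\[
p=\frac{q}{q-1},\qquad k=\begin{cases}1&\text{for the viscous law \eqref{eq:visc}},\\ 0&\text{for the porous media law \eqref{eq:por}}.\end{cases}
\]
The four restrictions on $q$ in the main theorems are all instances of the single condition
\begin{equation}\label{cond}
\Big(\frac{d}{d-1}-k\Big)\,p\ \ge\ 4 .
\end{equation}

Let $\delta(x)$ be the distance from $x$ to $\p\Omega$. Fix $\delta_0>0$ such that $\delta$ is smooth on $\{x\in\overline\Omega:\delta(x)\le2\delta_0\}$, and such that
\begin{equation}\label{eq:dist}
\delta(x+t\nabla\delta(x))=\delta(x)+t\qquad\text{if }\delta(x)\le\delta_0\text{ and }0\le t\le\delta_0 .
\end{equation}
We call a ball $B(x,r)\subset\Omega$ \emph{interior} if $\delta(x)\ge2r$.

\subsection{The Steady Fluid Equations}

Define
\[
V_1=\{v\in W^{1,q}_0(\Omega;\R^d):\divv v=0\},\qquad
V_0=\Big\{v\in L^q(\Omega;\R^d):\int v\cdot\nabla\psi=0\ \ \forall\psi\in W^{1,p}\Big\}.
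\]
Let $f\in L^\infty$. A solution of \eqref{eq:visc} with density $f$ is a field $u\in V_1$ such that
\begin{equation}\label{eq:weak1}
\int S(Du):D\phi=-g\int f\phi_d\qquad\text{for all }\phi\in V_1 .
\end{equation}
A solution of \eqref{eq:por} with density $f$ is a field $u\in V_0$ such that
\begin{equation}\label{eq:weak0}
\int |u|^{q-2}u\cdot\phi=-g\int f\phi_d\qquad\text{for all }\phi\in V_0 .
\end{equation}
Each of these is the Euler--Lagrange equation of a strictly convex functional. The functional is coercive, in the first case by Korn's inequality $\|v\|_{W^{1,q}}\le C\|Dv\|_{L^q}$ on $W_0^{1,q}$. Hence there is a unique solution, which we denote by $U[f]$. The quantity $\calR[f]$ is defined by \eqref{def:R} with $u=U[f]$.

The following proposition is needed only for the local theory. We prove it in the appendix.

\begin{prop}\label{prop:U}
There are exponents $s>d$ and $m\in[2,3)$ with the following property. For every $L>0$ there is $C_L$ such that, whenever $0\le f_1,f_2\le L$,
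\begin{equation}\label{est:U}
\|U[f_1]\|_{L^s}\le C_L,\qquad \|U[f_1]-U[f_2]\|_{L^{m'}}\le C_L\|f_1-f_2\|_{L^m},
\end{equation}
where $m'=m/(m-1)$.
\end{prop}

In particular $U[f]\in L^2$, and by density $\int U[f]\cdot\nabla\psi=0$ for all $\psi\in H^1$. The global estimates use only this fact and the next lemma.

\begin{lem}\label{lem:dual}
Let $f\in L^\infty$. Then $\calR[f]\ge0$, and for every divergence-free $\phi\in C_c^\infty(\Omega;\R^d)$,
\begin{equation}\label{est:dual}
\Big|\int f\phi_d\Big|^p\le g^{1-p}\,\calR[f]\,\|\nabla^k\phi\|_{L^q}^p .
\end{equation}
\end{lem}

\begin{proof}
Consider the viscous law. Since $q\le2$, we have $|S(D)|\le|D|^{q-1}$, that is, $|S(D)|^{p-1}\le|D|$. Therefore $|S(D)|^p\le S(D):D$. Taking $\phi=u$ in \eqref{eq:weak1} gives
\[
\|S(Du)\|_{L^p}^p\le\int S(Du):Du=g\,\calR[f].
\]
For general $\phi$, equation \eqref{eq:weak1} gives $g|\int f\phi_d|\le\|S(Du)\|_{L^p}\|\nabla\phi\|_{L^q}$, and \eqref{est:dual} follows. For the porous media law the argument is the same, with $|u|^{q-2}u$ in place of $S(Du)$ and $\phi$ in place of $D\phi$.
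\end{proof}

\section{Local Well-Posedness and Regularity Criterion}\label{sec:lwp}

\begin{defn}
A nonnegative function $\rho$ is a \emph{bounded solution} on $[0,T]$ if
\begin{equation}\label{class}
\rho\in L^\infty((0,T)\times\Omega)\cap L^2(0,T;H^1)\cap C([0,T];L^2),\qquad\p_t\rho\in L^2(0,T;(H^1)^*),
\end{equation}
if $\rho(0)=\rho_0$, and if for a.e. $t$ and all $\psi\in H^1$,
\begin{equation}\label{eq:weakks}
\langle\p_t\rho,\psi\rangle+\int\nabla\rho\cdot\nabla\psi=\int\rho\,\big(U[\rho]+\nabla c[\rho]\big)\cdot\nabla\psi .
\end{equation}
It is \emph{regular} if in addition $\sup_{0<t\le T}t^{1/2}\|\nabla\rho(t)\|_{L^\infty}<\infty$. A global regular solution is one that is regular on $[0,T]$ for every $T$.
\end{defn}

\begin{thm}\label{thm:lwp}
For every nonnegative $\rho_0\in L^\infty$ there is a regular solution on a maximal interval $[0,T_{\max})$. It is unique among bounded solutions and it conserves mass. If $T_{\max}<\infty$, then $\sup_{t<T_{\max}}\|\rho(t)\|_{L^\infty}=\infty$.
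\end{thm}

\begin{proof}
Fix $L\ge2\|\rho_0\|_{L^\infty}$ and $T\le1$. Constants in this proof may depend on $L$ and $\kappa$, but not on $T$. Let $X$ be the set of measurable functions $f$ on $(0,T)\times\Omega$ with $0\le f\le L$. It is complete in the norm
\[
[f]=\Big(\int_0^Tt^{-1/2}\|f(t)\|_{L^m}^2\,dt\Big)^{1/2}.
\]
For $f\in X$, put $b=U[f]+\nabla c[f]$ and $h=f-f_m$. Then $|h|\le L$ and $\|b(t)\|_{L^s}\le C$, and $\int b\cdot\nabla\psi=\int h\psi$ for all $\psi\in H^1$. The linear equation $\p_t\rho-\Delta\rho+\divv(\rho b)=0$ can therefore be written as
\begin{equation}\label{eq:lin}
\p_t\rho-\Delta\rho+b\cdot\nabla\rho=h\rho,\qquad\p_n\rho=0,\qquad\rho(0)=\rho_0 .
\end{equation}

\noindent\textbf{Step 1: The Linear Problem.} For $t\le1$ and $a\in\{s,\infty\}$, the Neumann heat semigroup satisfies
\[
\|e^{t\Delta}v\|_{L^\infty}+t^{1/2}\|\nabla e^{t\Delta}v\|_{L^\infty}\le Ct^{-d/(2a)}\|v\|_{L^a};
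\]
see \cite[Lemma 1.3]{Winkler}. In the norm $\sup_{t\le T}(\|\rho\|_{L^\infty}+t^{1/2}\|\nabla\rho\|_{L^\infty})$, the map
\[
\rho\mapsto\int_0^te^{(t-t')\Delta}(h\rho-b\cdot\nabla\rho)(t')\,dt'
\]
thus has operator norm at most $CT^{1/2-d/(2s)}$. Since $s>d$, for small $T$ we obtain a mild solution of \eqref{eq:lin} with
\begin{equation}\label{est:lip}
\|\rho(t)\|_{L^\infty}+t^{1/2}\|\nabla\rho(t)\|_{L^\infty}\le C .
\end{equation}
The gradient of the Duhamel term is $O(t^{-d/(2s)})$ in $L^\infty$, which is square integrable in time. So $\rho$ is a weak solution in the class \eqref{class}.

For bounded $\theta\in H^1$ we have
\begin{equation}\label{eq:drift}
\int\theta\,b\cdot\nabla\theta=\frac12\int h\theta^2 .
\end{equation}
By the energy estimate, \eqref{eq:lin} has only one solution in the class \eqref{class}. Testing with $\rho_-$ and with $(\rho-\|\rho_0\|_{L^\infty}e^{Lt})_+$ gives $0\le\rho\le\|\rho_0\|_{L^\infty}e^{Lt}$. Hence $f\mapsto\rho$ maps $X$ into itself for small $T$.

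\medskip\noindent\textbf{Step 2: Contraction.} Let $f_1,f_2\in X$, with corresponding $b_i,h_i,\rho_i$. Put $\varphi=f_1-f_2$ and $\theta=\rho_1-\rho_2$. Then
\[
\p_t\theta-\Delta\theta+b_1\cdot\nabla\theta-h_1\theta=-(b_1-b_2)\cdot\nabla\rho_2+(h_1-h_2)\rho_2 .
\]
By \eqref{est:U} and \eqref{est:lip}, the right side is at most $Ct^{-1/2}\|\varphi\|_{L^m}$ in $L^{m'}$. Testing with $\theta$ and using \eqref{eq:drift} and Gr\"onwall's inequality, we get
\[
\mathcal E:=\sup_{t\le T}\|\theta\|_{L^2}^2+\int_0^T\|\theta\|_{H^1}^2\,dt\le C[\varphi][\theta].
\]
Next, $\|\theta\|_{L^m}\le C\|\theta\|_{L^2}^{1-\vartheta}\|\theta\|_{H^1}^{\vartheta}$ with $\vartheta=3(\frac12-\frac1m)$, and $\vartheta<\frac12$ because $m<3$. H\"older's inequality in time gives $[\theta]^2\le CT^{1/2-\vartheta}\mathcal E$. Therefore $[\theta]\le CT^{1/2-\vartheta}[\varphi]$, and the map is a contraction for small $T$.

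Its fixed point is a regular solution. Any bounded solution is a fixed point on a short time interval, provided $L$ is large enough, so uniqueness follows by iteration. The existence time depends on $\rho_0$ only through an upper bound for $\|\rho_0\|_{L^\infty}$, which gives the criterion. Taking $\psi=1$ in \eqref{eq:weakks} gives conservation of mass.
\end{proof}

\section{Analysis of the Static Fluid Equation}\label{sec:stat}

In this section we prove Proposition~\ref{prop:interp}. There is no time variable, and $\rho\in H^1\cap L^\infty$ is a fixed nonnegative function of mass $M$.

\subsection{Concentration Forces a Release of Potential Energy}

The next proposition is the key estimate of the paper.

\begin{prop}\label{prop:key}
Let $\varepsilon>0$. There are $r_1,c_1>0$, depending only on $\Omega,q,g,M,\varepsilon$, with the following property. If an interior ball of radius $r\le r_1$ satisfies
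\begin{equation}\label{eq:conc}
\int_{B(x_0,r)}\rho\,dx\ge\varepsilon r^{d-2},
\end{equation}
then $\calR[\rho]\ge c_1r^{-2}$.
\end{prop}

\begin{proof}
We use coordinates centered at $x_0$, and take $r_1\le1$ as small as needed. Fix an even function $\zeta\in C_c^\infty(-\frac54,\frac54)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. We will construct a divergence-free field $\phi\in C_c^\infty(\Omega;\R^d)$ for which \eqref{est:dual} gives
\begin{equation}\label{est:keyexp}
\calR[\rho]\ge c_1\,r^{\,2-(\frac{d}{d-1}-k)p}.
\end{equation}
The proposition then follows from \eqref{cond}.

\medskip\noindent\textbf{Case 1: $d=2$.} Let $\ell=\Lambda r$, where $\Lambda=\max(1,5M/\varepsilon)$. We first find room for the return flow. We claim that, after possibly reversing the $x_1$-axis,
\begin{equation}\label{eq:room}
\delta(te_1)\ge\tfrac95r\qquad\text{for }0\le t\le\ell .
\end{equation}
This is clear if $\delta(0)\ge\ell+2r$. Otherwise $\delta$ is smooth near the origin, since $r$ is small, and we orient the axis so that $\p_1\delta(0)\ge0$. Taylor's formula then gives $\delta(te_1)\ge2r-C\Lambda^2r^2$, which implies \eqref{eq:room} for small $r$.

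Since $\frac54\sqrt2<\frac95$, the closed rectangle $Q=[-\frac54r,\ell+\frac54r]\times[-\frac54r,\frac54r]$ lies in $\Omega$. In the channel it does not wrap around $\T$, again because $r$ is small. Define $\xi$ by
\[
\xi'(x_1)=\zeta\Big(\frac{x_1}r\Big)-\frac1\ell\int_0^\ell\zeta\Big(\frac{x_1-t}r\Big)\,dt,\qquad\xi(-\infty)=0 .
\]
The right side has integral zero, so $\xi$ is supported in $[-\frac54r,\ell+\frac54r]$. Also $|\xi^{(j)}|\le Cr^{1-j}$ for $j=0,1,2$. Set
\[
\phi=(-\p_2\psi,\p_1\psi),\qquad\psi(x)=\xi(x_1)\zeta(x_2/r).
\]
This field is divergence-free and supported in $Q$. We have $|\nabla^k\phi|\le Cr^{-k}$ and $|Q|\le Cr^2$, so
\[
\|\nabla^k\phi\|_{L^q}\le Cr^{2/q-k}.
\]
Moreover $\phi_2\ge\mathbf 1_{B(0,r)}-\frac{5r}{2\ell}$ everywhere. Since $\rho\ge0$, assumption \eqref{eq:conc} gives
\[
\int\rho\phi_2\ge\varepsilon-\frac{5M}{2\Lambda}\ge\frac\varepsilon2 .
\]
By \eqref{est:dual} and the identity $p/q=p-1$, we obtain $\calR[\rho]\ge c_1r^{(k-2/q)p}=c_1r^{2-(2-k)p}$. This is \eqref{est:keyexp}.

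\medskip\noindent\textbf{Case 2: $d=3$.} Now $\Omega$ is the channel, and we spread the return flow over a horizontal disc of radius comparable to
\[
\ell=(2Mr/\varepsilon)^{1/2}.
\]
For small $r$ we have $r\le\ell\le2$. On $\R^2$ define the smooth vector field
\[
\Xi(y)=\frac{y}{|y|^2}\int_0^{|y|}\zeta(t)\,t\,dt .
\]
It satisfies $\divv\Xi=\zeta(|y|)$, and it is a constant multiple of $y/|y|^2$ for $|y|\ge\frac54$. Put
\[
\xi(x')=r\,\Xi\Big(\frac{x'}r\Big)-\frac{r^2}{\ell}\,\Xi\Big(\frac{x'}\ell\Big),\qquad
h(x')=\divv\xi=\zeta\Big(\frac{|x'|}r\Big)-\frac{r^2}{\ell^2}\,\zeta\Big(\frac{|x'|}\ell\Big).
\]
The two terms of $\xi$ cancel for $|x'|\ge\frac54\ell$. Since $\frac54\ell<\pi$, we may regard $\xi$ as a field on $\T^2$. Because $\ell\ge r$,
\begin{equation}\label{est:xi}
|\nabla^j\xi(x')|\le Cr^2(r+|x'|)^{-1-j},\qquad j=0,1,2 .
\end{equation}
Set
\[
\phi(x)=\Big(-\frac1r\,\xi(x')\,\zeta'\Big(\frac{x_3}r\Big),\ h(x')\,\zeta\Big(\frac{x_3}r\Big)\Big).
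\]
This field is divergence-free and supported in $\{|x'|\le\frac54\ell,\ |x_3|\le\frac54r\}$. The latter set lies in $\Omega$ because the ball is interior.

By \eqref{est:xi} we have $|\nabla^k\phi|\le Cr^{1-k}(r+|x'|)^{-1}$. As $q<2$, it follows that
\[
\|\nabla^k\phi\|_{L^q}\le Cr^{1-k}\big(r\,\ell^{2-q}\big)^{1/q}\le Cr^{2/q+1/2-k}.
\]
Moreover $\phi_3\ge\mathbf 1_{B(0,r)}-r^2/\ell^2$ everywhere, so
\[
\int\rho\phi_3\ge\varepsilon r-\frac{Mr^2}{\ell^2}=\frac{\varepsilon r}2 .
\]
By \eqref{est:dual} we obtain $\calR[\rho]\ge c_1r^{(1/2+k-2/q)p}=c_1r^{2-(3/2-k)p}$. This is \eqref{est:keyexp}.
\end{proof}

\subsection{An Interpolation Inequality without Concentration}

We next show that diffusion dominates aggregation at scales where no ball satisfies \eqref{eq:conc}. The role of this Morrey-type quantity in chemotaxis goes back to Biler \cite{Biler}. The inequality below is a local form of the improved Sobolev inequalities of Ledoux \cite{Ledoux}, and we follow his truncation method. Some care is needed because Proposition~\ref{prop:key} gives no information about balls that touch the wall.

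\begin{lem}\label{lem:sob}
There are $\varepsilon_0,r_0>0$, depending only on $\Omega$, with the following property. Let $0<R\le r_0$, and suppose that
\begin{equation}\label{eq:noconc}
\int_{B(x,r)}\rho\,dx\le\varepsilon_0r^{d-2}\qquad\text{for every interior ball of radius }r\le R .
\end{equation}
Then
\begin{equation}\label{est:sob}
\int\rho^3\le\frac12\|\nabla\rho\|_{L^2}^2+R^{-2}\|\rho\|_{L^2}^2 .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1: Averaging over Interior Balls.} Fix a smooth vector field $\nu$ on the ambient space, with bounded gradient, such that $|\nu|\le1$ and $\nu=\nabla\delta$ on $\{x\in\Omega:\delta(x)\le\delta_0\}$. Choose $r_0\le\delta_0/6$ with $3r_0\|\nabla\nu\|_{L^\infty}\le\frac12$. For $r\le r_0$ and $x\in\Omega$, let $A_rf(x)$ be the average of $f$ over $B(x+3r\nu(x),r)$. This ball is interior, by \eqref{eq:dist} if $\delta(x)\le\delta_0$, and trivially otherwise.

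In the same way, for $|y|<1$ and $0\le t\le1$, the map
\[
\Phi_{t,y}(x)=x+tr\big(3\nu(x)+y\big)
\]
sends $\Omega$ into itself. It is injective, with Jacobian at least $2^{-d}$. For smooth $f$,
\[
|f(x)-A_rf(x)|\le\frac{4r}{|B(0,1)|}\int_{B(0,1)}\int_0^1|\nabla f(\Phi_{t,y}(x))|\,dt\,dy .
\]
Taking $L^2$ norms and using density, we find $C_0=C_0(\Omega)$ such that
\begin{equation}\label{est:pp}
\|f-A_rf\|_{L^2}^2\le C_0r^2\|\nabla f\|_{L^2}^2\qquad\text{for all }f\in H^1 .
\end{equation}

\noindent\textbf{Step 2: Truncation.} Let $\lambda\ge\lambda_0:=\varepsilon_0R^{-2}$, and put
\[
r=(\varepsilon_0/\lambda)^{1/2}\le R,\qquad f=\min\big((\rho-\lambda)_+,2\lambda\big).
\]
Since $0\le f\le\rho$ and $|B(0,1)|>1$, assumption \eqref{eq:noconc} gives $A_rf\le\varepsilon_0r^{-2}=\lambda$. On the set $\{\rho>3\lambda\}$ we have $f=2\lambda$, and hence $f-A_rf\ge\lambda$. By \eqref{est:pp},
\[
\lambda^2|\{\rho>3\lambda\}|\le\frac{C_0\varepsilon_0}{\lambda}\int_{\{\lambda<\rho<3\lambda\}}|\nabla\rho|^2 .
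\]
For $\lambda<\lambda_0$ we use Chebyshev's inequality $\lambda^2|\{\rho>3\lambda\}|\le\frac19\|\rho\|_{L^2}^2$ instead. Integrating in $\lambda$, we obtain
\[
\int\rho^3=81\int_0^\infty\lambda^2|\{\rho>3\lambda\}|\,d\lambda
\le 9\varepsilon_0R^{-2}\|\rho\|_{L^2}^2+81\,C_0\varepsilon_0\log3\;\|\nabla\rho\|_{L^2}^2 .
\]
This gives \eqref{est:sob} once $\varepsilon_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Take $r_1$ and $c_1$ from Proposition~\ref{prop:key} with $\varepsilon=\varepsilon_0$. We may assume that $r_1\le r_0$. Define $R\le r_1$ by
\[
R^{-2}=r_1^{-2}+c_1^{-1}\calR[\rho].
\]
For $r\le R$ we have $c_1r^{-2}>\calR[\rho]$, so no interior ball of radius $r$ satisfies \eqref{eq:conc}. Thus \eqref{eq:noconc} holds. Now \eqref{est:sob} gives \eqref{est:interp} with $K=\max(r_1^{-2},c_1^{-1})$.
\end{proof}

\section{Analysis of the Full Problem}\label{sec:full}

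Let $\rho$ be a regular solution of mass $M>0$. We write $u=U[\rho]$, $c=c[\rho]$ and $\calR=\calR[\rho]$. All differential inequalities in this section hold for a.e. $t$, and the functions being differentiated are absolutely continuous.

\subsection{Preliminary Estimates}

Let $F\in C^2([0,\infty))$ and $G(z)=\int_0^zz'F''(z')\,dz'$. The chain rule is valid in the class \eqref{class}, so we may take $\psi=F'(\rho)$ in \eqref{eq:weakks}. We have $\rho\nabla F'(\rho)=\nabla G(\rho)$, and $u$ is orthogonal to gradients. Therefore
\begin{equation}\label{eq:chain}
\frac d{dt}\int F(\rho)+\int F''(\rho)|\nabla\rho|^2=\int G(\rho)(\rho-\rho_m).
\end{equation}
We introduce
\[
Y=\int\rho^2,\qquad H=\int(1+\rho)\log(1+\rho),\qquad\calI=\int\frac{|\nabla\rho|^2}{1+\rho},\qquad E=\int\rho x_d ,
\]
so that $\calL=\log Y+H/M+4KE$. Note that $Y\ge M^2/|\Omega|>0$.

\begin{lem}\label{lem:three}
With a constant $C=C(\Omega,M)$, we have
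\begin{align}
(\log Y)'&\le-\frac{3Y}M+4K(1+\calR),\label{est:Y}\\
H'&\le-\calI+Y,\label{est:H}\\
E'&\le-\calR+C\calI^{1/2}+CY^{2/3}.\label{est:E}
\end{align}
\end{lem}

\begin{proof}
Take $F(z)=z^2$ in \eqref{eq:chain}, so that $G(z)=z^2$. Using Proposition~\ref{prop:interp} to bound the gradient term from below, we get
\[
Y'\le-2\|\nabla\rho\|_{L^2}^2+\int\rho^3\le-3\int\rho^3+4K(1+\calR)Y .
\]
By the Cauchy--Schwarz inequality, $Y^2\le M\int\rho^3$. Dividing by $Y$ gives \eqref{est:Y}.

For $F(z)=(1+z)\log(1+z)$ we have $G(z)=z-\log(1+z)\in[0,z]$, and \eqref{est:H} follows.

Finally, take $\psi=x_d$ in \eqref{eq:weakks}:
\[
E'=-\calR-\int\p_d\rho+\int\rho\,\p_dc .
\]
The second term is at most $(M+|\Omega|)^{1/2}\calI^{1/2}$. For the third, the embedding $H^1\subset L^6$ and interpolation give
\[
\|\nabla c\|_{L^2}\le C\|\rho\|_{L^{6/5}}\le CM^{2/3}Y^{1/6}.
\]
Hence $\int\rho|\nabla c|\le CY^{2/3}$, which proves \eqref{est:E}.
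\end{proof}

\subsection{Control of the Lyapunov Functional}

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Add \eqref{est:Y}, $1/M$ times \eqref{est:H}, and $4K$ times \eqref{est:E}. The terms containing $\calR$ cancel, and we are left with
\[
\calL'\le-\frac{2Y}M-\frac{\calI}M+4K+4KC\big(\calI^{1/2}+Y^{2/3}\big)\le-\frac YM+C_2
\]
by Young's inequality. This is \eqref{est:lyap}.

To deduce \eqref{est:L2}, we compare $\calL$ with $\log Y$. We have $0\le E\le CM$ and $H\ge0$. Jensen's inequality for the probability measure $(1+\rho)\,dx/(M+|\Omega|)$ gives
\[
H\le(M+|\Omega|)\log\frac{\int(1+\rho)^2}{M+|\Omega|}\le(M+|\Omega|)\log Y+C,
\]
where we used $Y\ge M^2/|\Omega|$. Thus
\[
\log Y\le\calL\le A\log Y+C,\qquad A=2+|\Omega|/M .
\]
It follows that $\calL'\le-c_2e^{\calL/A}+C_2$ for some $c_2>0$. The positive function $z=e^{-\calL/A}$ therefore satisfies $Az'\ge c_2-C_2z$. Whatever its initial value,
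\[
z(t)\ge\frac{c_2}{C_2}\big(1-e^{-C_2t/A}\big)\ge C^{-1}\min(t,1).
\]
Since $Y\le e^{\calL}=z^{-A}$, we obtain \eqref{est:L2}.
\end{proof}

\subsection{From \texorpdfstring{$L^2$ to $L^\infty$}{L2 to L-infinity}}

The last ingredient is a Moser--Alikakos iteration \cite{Alikakos}; compare \cite[Proposition 9.1]{KX}. We need a version that does not involve the initial datum, so we give the proof.

\begin{lem}\label{lem:moser}
Let $0<\tau\le\min(t,1)$ and $N\ge1$. If $\|\rho\|_{L^2}^2\le N$ on $[t-\tau,t]$, then
\[
\|\rho(t)\|_{L^\infty}\le C(\Omega)\,N^3\tau^{-9/2}.
\]
\end{lem}

\begin{proof}
For $j\ge1$ let $t_j=t-2^{1-j}\tau$ and $m_j=\sup_{[t_j,t]}\|\rho\|_{L^{2^j}}$, so that $m_1\le N^{1/2}$. Fix $j\ge2$, and put $a=2^j$, $v=\rho^{a/2}$ and $y=\int\rho^a$. Taking $F(z)=z^a$ in \eqref{eq:chain} gives
\[
y'+3\|\nabla v\|_{L^2}^2\le a\int\rho v^2\le aN^{1/2}\|v\|_{L^4}^2 .
\]
Let $\sigma\in(0,1]$ denote the time elapsed since $t_{j-1}$. Since $d\le3$, we have $\|v\|_{L^4}\le C\|v\|_{H^1}^{9/10}\|v\|_{L^1}^{1/10}$. By Young's inequality,
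\[
y'+\frac{10}\sigma\,y+3\|v\|_{H^1}^2\le\frac{CaN^{1/2}}\sigma\|v\|_{L^4}^2\le3\|v\|_{H^1}^2+\frac{Ca^{10}N^5}{\sigma^{10}}\|v\|_{L^1}^2 .
\]
As $\|v\|_{L^1}^2\le m_{j-1}^a$, this gives $(\sigma^{10}y)'\le Ca^{10}N^5m_{j-1}^a$. We integrate from $\sigma=0$, and note that $\sigma\ge2\tau/a$ on $[t_j,t]$. The result is
\[
m_j\le\big(C\,2^{19j}N^5\tau^{-9}\big)^{2^{-j}}m_{j-1}.
\]
Since $\sum_{j\ge2}2^{-j}=\frac12$, we get $m_j\le CN^{5/2}\tau^{-9/2}m_1$ for all $j$. Letting $j\to\infty$ completes the proof.
\end{proof}

\section{Discussions}\label{sec:disc}

We close with the limitations of our results and some open problems.

\begin{enumerate}
\item We have not shown that the exponents are optimal. The following scaling argument is only heuristic. In a viscous fluid, an aggregate of radius $r$ and mass $r^{d-2}$ exerts a stress of order $r^{-1}$, which produces a strain rate of order $r^{-1/(q-1)}$. Chemotaxis acts at the rate $r^{-2}$. The flow is therefore negligible at small scales when $q>3/2$, and we expect blowup for suitable data in that range. For $d=2$ and $4/3<q\le3/2$, the flow remains significant, but an aggregate could collapse while falling only a finite distance.

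\item In three dimensions the exponents $8/7$ and $8/5$ come from flat aggregates of thickness $r$ and width $r^{1/2}$. These are also the reason for working in the channel. Our test field needs a horizontal disc of radius comparable to $(Mr)^{1/2}$ at height $r$, and a curved bottom does not provide one when $M$ is large. The linear Darcy law in the three-dimensional channel does not satisfy \eqref{cond}, and our method does not decide whether it suppresses blowup.

\item We neglect fluid inertia, and we use that thinning persists at all high shear rates. In particular, our results do not answer the question raised in \cite{Hu} of whether large buoyancy suffices for a Newtonian Navier--Stokes flow of moderate viscosity.

\item The identity \eqref{eq:chain} relies on the elliptic equation for $c$. It would be interesting to treat the fully parabolic model, in which the attractant is also carried by the fluid.
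\end{enumerate}

\appendix
\section{Appendix}

\subsection{Regularity of the Velocity}

We prove Proposition~\ref{prop:U}. Let $0\le f_1,f_2\le L$, and write $u_i=U[f_i]$ and $w=u_1-u_2$. Constants may depend on $L$ and $\kappa$. Differentiating along the segment between two matrices $D_1$ and $D_2$ gives the monotonicity inequality
\begin{equation}\label{est:mono}
\big(S(D_1)-S(D_2)\big):(D_1-D_2)\ge(q-1)\big(\kappa+|D_1|+|D_2|\big)^{q-2}|D_1-D_2|^2 .
\end{equation}
With $\kappa=0$, the same inequality holds for the map $v\mapsto|v|^{q-2}v$ on vectors. Such expressions are understood to be zero where the difference vanishes.

\begin{proof}[Proof of Proposition~\ref{prop:U} for viscous flow]
Test \eqref{eq:weak1} with $u_i$. Since $S(D):D\ge C^{-1}|D|^q-C$, Korn's inequality gives $\|u_i\|_{W^{1,q}}\le C$. Let $\mathcal A=\kappa+|Du_1|+|Du_2|$. By the inequalities of Korn and H\"older and by \eqref{est:mono},
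\begin{equation}\label{est:w}
\|w\|_{W^{1,q}}^2\le C\|\mathcal A\|_{L^q}^{2-q}\int\mathcal A^{q-2}|Dw|^2\le C\Big|\int(f_1-f_2)\,w_d\Big| .
\end{equation}
Choose $m'=\min\big(2,\frac{dq}{d-q}\big)$. Then $m'>\frac32$, so $2\le m<3$, and $W^{1,q}\subset L^{m'}$. The second estimate in \eqref{est:U} follows from \eqref{est:w}.

Put $s_0=2q/(2-q)>2$. If $d=2$, then $W^{1,q}\subset L^{s_0}$, and the first estimate holds with $s=s_0$.

If $d=3$, we use the invariance of the channel under horizontal translations. Take $f_2=f_1(\cdot+z)$ with $z$ horizontal, so that $u_2=u_1(\cdot+z)$. Then
\[
\Big|\int(f_1-f_2)\,w_3\Big|=\Big|\int f_1\,\big(w_3-w_3(\cdot-z)\big)\Big|\le L|z|\,\|\nabla w\|_{L^1}.
\]
By \eqref{est:w} we get $\|w\|_{W^{1,q}}\le C|z|$. Hence the horizontal gradient of $u_1$ is bounded in $W^{1,q}$. Therefore $u_1$ is bounded in
\[
W^{1,q}_{x_3}W^{1,q}_{x'}\subset L^\infty_{x_3}L^{s_0}_{x'}\qquad\text{and in}\qquad L^q_{x_3}W^{2,q}_{x'}\subset L^q_{x_3}L^\infty_{x'} .
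\]
It follows that
\[
\int_\Omega|u_1|^{s_0+q}\,dx\le\int_0^\pi\|u_1\|_{L^\infty_{x'}}^q\|u_1\|_{L^{s_0}_{x'}}^{s_0}\,dx_3\le C .
\]
The first estimate thus holds with $s=s_0+q>3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:U} for porous media flow]
If $d=2$ and $q=2$, then $U[f]$ is $-g$ times the Helmholtz projection of $fe_2$. This projection is bounded on $L^s$ for all $1<s<\infty$, so \eqref{est:U} holds with $m=2$ and $s=4$.

Now let $d=3$, so that $p>2$. We use the Calder\'on--Zygmund estimate for the $p$-Laplacian in the following form. If $P\in W^{1,p}(\T^3)$ solves $\divv(|\nabla P|^{p-2}\nabla P)=\divv\Gamma$, and $\Gamma\in L^a(\T^3)$ with $q\le a<\infty$, then
\begin{equation}\label{est:cz}
\big\||\nabla P|^{p-1}\big\|_{L^a}\le C_a\|\Gamma\|_{L^a}.
\end{equation}
This is due to Iwaniec \cite{Iwaniec} in the whole space. The periodic case follows by a covering argument from the local version in \cite{KZ}.

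Let $0\le f\le L$ and $u=U[f]$. Testing \eqref{eq:weak0} with $u$ gives $\|u\|_{L^q}\le C$. The annihilator of $V_0$ is the closed subspace $\nabla W^{1,p}$ of $L^p$. Hence there is $P$ with $\|\nabla P\|_{L^p}\le C$ and
\[
u=-|\nabla P+gfe_3|^{p-2}(\nabla P+gfe_3).
\]
Extend $P$ evenly and $f$ oddly across the walls to $\T^3$. The corresponding extension of $u$ is divergence-free, because $u\in V_0$. So $P$ solves the $p$-Laplace equation with
\[
\Gamma=|\nabla P|^{p-2}\nabla P+u,\qquad|\Gamma|\le C(1+|\nabla P|)^{p-2}.
\]
By \eqref{est:cz}, a bound for $\nabla P$ in $L^\beta$ with $\beta\ge p$ implies a bound in $L^{\beta(p-1)/(p-2)}$. After finitely many steps we obtain $\|u\|_{L^{10}}\le C$. This is the first estimate in \eqref{est:U}, with $s=10$.

Finally, let $\mathcal A=|u_1|+|u_2|$. By H\"older's inequality and the vector form of \eqref{est:mono},
\[
\|w\|_{L^{5/3}}^2\le\big\|\mathcal A^{1-q/2}\big\|_{L^{10}}^2\int\mathcal A^{q-2}|w|^2\le C\Big|\int(f_1-f_2)\,w_3\Big|\le C\|f_1-f_2\|_{L^{5/2}}\|w\|_{L^{5/3}} .
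\]
This is the second estimate, with $m=5/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alikakos} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.

\bibitem{BH} J. Bedrossian and S. He, Suppression of blow-up in Patlak--Keller--Segel via shear flows, \emph{SIAM J. Math. Anal.} 49 (2017), 4722--4766.

\bibitem{Biler} P. Biler, The Cauchy problem and self-similar solutions for a nonlinear parabolic equation, \emph{Studia Math.} 114 (1995), 181--205.

\bibitem{BAH} R. B. Bird, R. C. Armstrong and O. Hassager, \emph{Dynamics of Polymeric Liquids, Vol. 1}, 2nd ed., Wiley, 1987.

\bibitem{CWWW} S. Cui, L. Wang, W. Wang and J. Wei, On the sharp critical mass threshold for the 3D Patlak--Keller--Segel--Navier--Stokes system via Couette flow, arXiv:2506.10578.

\bibitem{DWZ} L. Du, Y. Wang and Y. Zhang, On the optimal mass threshold for the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations, arXiv:2611.09160.

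\bibitem{He} S. He, Enhanced dissipation and blow-up suppression in a chemotaxis-fluid system, \emph{SIAM J. Math. Anal.} 55 (2023), 2615--2643.

\bibitem{Hu} Z. Hu, Suppression of chemotactic singularity via viscous flow with large buoyancy, arXiv:2311.10003.

\bibitem{HK} Z. Hu and A. Kiselev, Suppression of chemotactic blowup by strong buoyancy in Stokes--Boussinesq flow with cold boundary, \emph{J. Funct. Anal.} 287 (2024), 110541.

\bibitem{HKY} Z. Hu, A. Kiselev and Y. Yao, Suppression of chemotactic singularity by buoyancy, \emph{Geom. Funct. Anal.} 35 (2025), 812--841.

\bibitem{Iwaniec} T. Iwaniec, Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators, \emph{Studia Math.} 75 (1983), 293--312.

\bibitem{IXZ} G. Iyer, X. Xu and A. Zlato\v{s}, Convection-induced singularity suppression in the Keller--Segel and other non-linear PDEs, arXiv:1908.01941.

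\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{KZ} J. Kinnunen and S. Zhou, A local estimate for nonlinear equations with discontinuous coefficients, \emph{Comm. Partial Differential Equations} 24 (1999), 2043--2068.

\bibitem{KS} A. Kiselev and N. A. Sarsam, A Nash stratification inequality and global regularity for a chemotaxis-fluid system on general 2D domains, arXiv:2603.11508.

\bibitem{KX} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1077--1112.

\bibitem{LWWH} S. K. Lai, Y.-Y. Wang, D. Wirtz and J. Hanes, Micro- and macrorheology of mucus, \emph{Adv. Drug Deliv. Rev.} 61 (2009), 86--100.

\bibitem{Ledoux} M. Ledoux, On improved Sobolev embedding theorems, \emph{Math. Res. Lett.} 10 (2003), 659--669.

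\bibitem{LZ} Z. Li and T. Zhou, Finite-time blowup for Keller--Segel--Navier--Stokes system in three dimensions, arXiv:2404.17228.

\bibitem{Nagai} T. Nagai, Blow-up of radially symmetric solutions to a chemotaxis system, \emph{Adv. Math. Sci. Appl.} 5 (1995), 581--601.

\bibitem{WWZ} W. Wang, D. Wei and Z. Zhang, Critical mass threshold for the 2D Patlak--Keller--Segel--Navier--Stokes system, arXiv:2606.02070.

\bibitem{Winkler} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248 (2010), 2889--2905.

\bibitem{ZZZ} L. Zeng, Z. Zhang and R. Zi, Suppression of blow-up in Patlak--Keller--Segel--Navier--Stokes system via the Couette flow, \emph{J. Funct. Anal.} 280 (2021), 108967.

\end{thebibliography}

\end{document}
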